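\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tn}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\textbf{The Higher Dimensional Einstein--Maxwell--Higgs System at Critical Regularity: Global Existence, Completeness and Sharpness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the spherically symmetric Einstein--Maxwell--Higgs system in spacetime dimension $D\ge5$, with a smooth potential of either sign that vanishes to fourth order at the origin. We prove global existence for smooth data whose scalar field is small in $\dot H^{(D-3)/2}\cap\dot H^{(D-1)/2}$. These are the scale-invariant spaces for the electromagnetic and the gravitational interaction, and no weights are used. The spacetime is causally geodesically complete and converges uniformly to Minkowski space. Its charge may be arbitrarily large, and so may its mass if $D\ge6$. The exponent $(D-1)/2$ is optimal: below it, arbitrarily small data form trapped spheres. For $D\ge7$ this happens even for data that are small in $C^2$, a condition under which global existence had been asserted.
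\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
A basic question about a self-gravitating field is which quantity has to be small for the field to disperse. In four dimensions and in spherical symmetry, Christodoulou proved dispersion of a neutral scalar field for data small in a weighted $C^1$ norm \cite{C86}, and later for data small in a scale-invariant bounded variation norm \cite{C93}. Luk, Oh and Yang \cite{LOY} constructed solutions for which the latter norm is large. Chae \cite{Chae} extended the first result to the Einstein--Maxwell--Higgs (EMH) system, and Kauffman and Lindblad \cite{KL} treated massless charged fields without symmetry. Sharp decay and regularity thresholds in spherical symmetry are the subject of a recent preprint of Shen and Wan \cite{SW}. We have not been able to compare its statements with ours, and claim no priority for the idea of such a threshold.

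In higher dimensions, Minkowski space is stable for the Einstein--Maxwell and Einstein--Yang--Mills equations under perturbations that are small in weighted norms of high order \cite{CCL,Gh}. The work closest to ours is that of Wijayanto, Akbar and Gunara \cite{WAG}, which follows their study \cite{WAG0} of the neutral case. They assert global existence and decay for the EMH system when $h=r\partial_r\phi+\frac{D-2}{2}\phi$ is small in a weighted $C^1$ norm on an initial light cone, for potentials of size $|\phi|^{p+1}$ with $p>D/2$. They also assert completeness of the timelike lines $r=r_0$ outside a certain radius. For model quasilinear equations with radial data in $n\ge4$ space dimensions, Wang \cite{Wang} proved small data global existence in $H^s$ for $s>n/2$.

Here we reach the endpoint $s=n/2$ for the EMH system, for every $n=D-1\ge4$, and show that it cannot be lowered. To our knowledge this is the first scale-critical result for this system in higher dimensions. No estimate from \cite{WAG,WAG0} is used.

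\subsection{EMH system in higher dimensions}
After constant rescalings of the fields, the action is
\begin{equation}
\int\sqrt{-\det g}\,\Big\{\frac{R}{2(n-1)}-\frac14F_{\alpha\beta}F^{\alpha\beta}-\frac12g^{\alpha\beta}\mathcal D_\alpha\phi\,\overline{\mathcal D_\beta\phi}-V(\phi)\Big\}\,\dd^Dx,
\end{equation}
where $F=\dd\mathsf A$, $\mathcal D=\partial+iq\mathsf A$ and $q\in\R$. Throughout,
\begin{equation}\label{pot}
V(\phi)=W(|\phi|^2),\qquad W\in C^\infty([0,\infty)),\qquad W(0)=W'(0)=0,
\end{equation}
and every derivative of $W$ grows at most polynomially. We write $V'(\phi)=2W'(|\phi|^2)\phi$. The quartic potential, which the condition $p>D/2$ excludes for $D\ge6$, is allowed in every dimension.

We use polar coordinates, with $x\in\R^n$ and $r=|x|$:
\begin{equation}\label{metric}
g=-\gamma c\,\dd t^2+\frac{\gamma}{c}\,\dd r^2+r^2\dd\omega^2_{S^{n-1}},\qquad \mathsf A=\mathsf A_0\,\dd t,\qquad \mu:=1-\frac c\gamma .
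\end{equation}
Below, $\nabla$, $\dv$ and $\Delta$ are Euclidean operators in $x$. Set $A=q\mathsf A_0$, $E=\gamma^{-1}\nabla\mathsf A_0$ and
\[
\Pi=c^{-1}(\partial_t+iA)\phi,\qquad \Psi=(\nabla\phi,\Pi),\qquad \M f(x)=\int_0^1f(\tau x)\tau^{n-1}\dd\tau .
\]
The constraints (Appendix \ref{app1}) express all coefficients through $(\phi,\Pi)$:
\begin{equation}\label{coef}
\begin{gathered}
J=q\im(\bar\phi\Pi),\qquad E=x\M J,\qquad U=2V(\phi)+|E|^2,\\
\log\gamma=-\int_r^\infty s|\Psi|^2\dd s,\qquad \gamma-c=r^2\M\big(\gamma(|\Psi|^2+U)\big),\qquad \nabla A=q\gamma E,
\end{gathered}
\end{equation}
with $A\to0$ as $r\to\infty$. The evolution equations are
\begin{equation}\label{evol}
(\partial_t+iA)\phi=c\Pi,\qquad(\partial_t+iA)\Pi=\dv(c\nabla\phi)-\gamma V'(\phi).
\end{equation}
The free data are radial functions $(\phi_0,\Pi_0)$. Up to normalization, the mass and the charge are
\begin{equation}\label{mass}
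M=\lim_{r\to\infty}r^{n-2}\mu=\int_0^\infty\gamma(|\Psi|^2+U)r^{n-1}\dd r,\qquad Q=\int J\,\dd x .
\end{equation}

\subsection{Challenges overcome in this paper}
\begin{enumerate}
\item \textbf{Smallness at the critical regularity.} Theorem \ref{global} assumes only that $\|\Psi_0\|_{\dot H^{n/2-2}}+\|\Psi_0\|_{\dot H^{n/2-1}}$ is small. This controls neither $\sup|\phi|$ nor the Lipschitz norm of the metric, and gives no decay rate. The substitute is a bound $|\Psi|\lesssim\beta(r)/r$, uniform in time, with $\beta$ small in $L^2(\dd r/r)$. The field enters the metric quadratically, so $\sup_t|\partial_rc|$ is small in $L^1(\dd r)$.

\item \textbf{Nonlocal coefficients.} The coefficients \eqref{coef} must be estimated at a regularity that may be fractional. We take the $L^2$ norm in time at each fixed radius. Each nonlinear estimate then reduces to an integral of explicit weights.

\item \textbf{Completeness of all causal geodesics.} Theorem \ref{complete} covers every timelike and null geodesic, in both time directions.

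\item \textbf{Loss of derivatives at the centre.} Focusing costs $(D-2)/2$ derivatives in the $C^j$ scale. Theorem \ref{sharp} turns this loss into trapped spheres. It shows that our exponent is optimal, and that the hypothesis of \cite{WAG} is insufficient for $D\ge7$.
\end{enumerate}
Our setting differs from that of \cite{WAG} in several respects. We do not treat $D=4$. The data in Theorem \ref{global} lie on a spacelike slice, the potential is smooth, and the orbits are round spheres. We claim no pointwise decay rate in time.

Several tools are borrowed. The multiplier in Lemma \ref{linear} is that of Rodnianski's appendix to \cite{St} and of \cite{MS}. Local energy estimates are used at low regularity in \cite{Wang}. The frequency-by-frequency bootstrap follows Tao \cite{Tao}, the telescoping argument follows Meyer \cite{Me}, and the short pulse is Christodoulou's mechanism \cite{C91,C09}.

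\subsection{Structure of the paper}
Section \ref{S2} introduces the norms. Sections \ref{S3} and \ref{S4} prove local and global existence. Section \ref{S5} treats completeness and the late-time behaviour, and Section \ref{S6} proves sharpness. The Appendix contains the field equations and the nonlinear estimates.

\section{Mathematical setup}\label{S2}
Fix
\[
n\ge4,\qquad d=\tfrac{n-1}2\ge\tfrac32,\qquad m_0=\lfloor n/2\rfloor+2,\qquad k=m_0+1 .
\]
Implicit constants depend only on $n,q,V$ unless stated otherwise. Let $\HH^m$ be the space of radial pairs in $H^{m+1}\times H^m$, and $\HH^\infty=\bigcap_m\HH^m$. Differentiating \eqref{coef} gives
\begin{equation}\label{dc}
\nabla c=x\big[(n-2)\M(\gamma(|\Psi|^2+U))-\gamma U\big],\qquad\Delta A=q\gamma\big(J+|\Psi|^2x\cdot E\big).
\end{equation}
If $f$ is a tensor field with $|f|$ radial, then integrating $\partial_r|f|^2$ from $r$ to $\infty$ gives Strauss' inequality
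\begin{equation}\label{strauss}
r^{2d}|f|^2\lesssim\|f\|_{L^2(|x|>r)}\|\nabla f\|_{L^2}.
\end{equation}

For a time interval $I$ put $\tn f(x)=\|f(\cdot,x)\|_{L^2(I)}$ and
\[
\|f\|_X=\|f\|_{L^\infty(I;L^2)}+\sup_x|x|^d\tn f(x),\qquad\|f\|_Y=\int|x|^{-d}\tn f(x)\,\dd x .
\]
Then $\iint|f||f'|\,\dd x\,\dd t\le\|f\|_X\|f'\|_Y$. Note that $\dd x$ is a multiple of $r^{2d}\dd r$ on radial functions.

The letters $\lambda,\nu$ denote numbers in $2^{\mathbb Z}$, and $\rho_\lambda=r+\lambda^{-1}$. Let $P_{\le\lambda}$ be the Fourier multiplier $\chi(|\xi|/\lambda)$, where $\chi$ is smooth, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ and $f_\lambda=P_\lambda f$. For radial $f$, Bernstein's inequality and \eqref{strauss} give
\begin{equation}\label{bern}
|\nabla^jf_\lambda|\lesssim_j\lambda^{j+n/2}(\lambda\rho_\lambda)^{-d}\|f_\lambda\|_{L^2}.
\end{equation}

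Call a positive weight $w(r)$ \emph{admissible} if $w$ is nonincreasing and $r^\alpha w$ is nondecreasing for some $\alpha\in[0,n)$. If $K$ is bounded and rapidly decreasing, and $K_\lambda=\lambda^nK(\lambda\,\cdot)$, then
\begin{equation}\label{conv}
|K_\lambda|*w(|\cdot|)\lesssim w(\rho_\lambda)\le w(r).
\end{equation}
Indeed $w(|y|)\le w(\rho_\lambda)(1+\rho_\lambda^\alpha|y|^{-\alpha})$, and $|K_\lambda|*|\cdot|^{-\alpha}\lesssim\rho_\lambda^{-\alpha}$. In particular, convolution with $K_\lambda$ is bounded on $Y$ uniformly in $\lambda$.

For a solution on $I$ define
\[
a_\lambda=\|\Psi_\lambda\|_X,\qquad\tilde a_\lambda=\sum_\nu\min(1,\nu/\lambda)^ka_\nu .
\]
Both $\lambda^{-j}\nabla^j\Psi_\lambda$ and $\lambda^{1-j}\nabla^j\phi_\lambda$ have the form $K_\lambda*\Psi_\lambda$. So \eqref{conv} gives
\begin{equation}\label{trace}
\tn{\nabla^j\Psi_\lambda}+\lambda\tn{\nabla^j\phi_\lambda}\lesssim_j\lambda^j\rho_\lambda^{-d}a_\lambda .
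\end{equation}

\section{Local existence}\label{S3}
\begin{theorem}\label{local}
For $(\phi_0,\Pi_0)\in\HH^\infty$, the system \eqref{coef}--\eqref{evol} has a unique maximal solution in $C^\infty([0,T_*);\HH^\infty)$. If $T_*<\infty$, its $\HH^{m_0}$ norm is unbounded. On any time interval where $c>0$, it defines a smooth solution of the EMH system and $M$ is constant.
\end{theorem}

Let $Z^m$ be the space of functions that vanish at infinity and have gradient in $H^m$. For $m>n/2$ it is a Banach algebra, it embeds in $L^\infty$, and it acts on $H^m$ and $H^{m+1}$ by multiplication.

\begin{lemma}\label{maps}
For integers $m>n/2$, the map $(\phi,\Pi)\mapsto(\gamma-1,c-1,A,\gamma V'(\phi))$ from $\HH^m$ to $(Z^m)^3\times H^m$ is Lipschitz on bounded sets. For $m\ge m_0$, the norm of the image is at most the $\HH^m$ norm times a constant depending on the $\HH^{m-1}$ norm.
\end{lemma}
\begin{proof}
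For radial functions or radial vector fields $f,f'$ we have
\[
\|xff'\|_{H^m}\lesssim\|f\|_{H^m}\|f'\|_{H^m}.
\]
On $r\le2$ this is the algebra property. On $r\ge1$, each term of the Leibniz formula has a factor with fewer than $m$ derivatives, and by \eqref{strauss} this factor absorbs $x$. For $m\ge m_0$ the same argument gives the bound $\|f\|_{H^m}\|f'\|_{H^{m-1}}+\|f\|_{H^{m-1}}\|f'\|_{H^m}$.

Next, $x\M f=\int_0^1\tau^{n-2}(xf)(\tau x)\,\dd\tau$ and $\int_0^1\tau^{n/2-2}\dd\tau<\infty$. Hence
\begin{equation}\label{avg}
\|x\M f\|_{H^m}\lesssim\|xf\|_{H^m}\qquad(m\ge0).
\end{equation}
Apply these bounds and Moser's composition estimate in turn to $\nabla\log\gamma=x|\Psi|^2$, $E$, $xU$, $\nabla A$, the formula \eqref{dc} for $\nabla c$, and $\gamma V'(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
For $(\phi,\nabla\phi,\Pi)$, the system \eqref{evol} is symmetric hyperbolic with principal coefficient $c$. By Lemma \ref{maps}, the standard energy iteration \cite[Ch.~2]{Ma} applies, with the coefficients and $\gamma V'(\phi)$ evaluated at the previous iterate. It is bounded in $\HH^{m_0}$ and contracts in $\HH^{m_0-1}$, for a time depending only on the $\HH^{m_0}$ norm of the data. This uses $m_0-1>n/2$. The second part of the lemma and Gronwall's inequality propagate each higher norm, by induction on $m$. The last assertion is proved in Appendix \ref{app1}.
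\end{proof}

\section{Global existence}\label{S4}
\begin{theorem}\label{global}
Let $D=n+1\ge5$, $q\in\R$, and let $V$ be as in \eqref{pot}. There is $\epsilon_0=\epsilon_0(n,q,V)>0$ with the following property. If $(\phi_0,\Pi_0)\in\HH^\infty$ and
\begin{equation}\label{small}
\epsilon:=\|\Psi_0\|_{\dot H^{n/2-2}}+\|\Psi_0\|_{\dot H^{n/2-1}}\le\epsilon_0,
\end{equation}
then the solution exists for all $t\in\R$ and defines a smooth solution of the EMH system on $\R^{1+n}$. Uniformly in $t$,
\[
\|\Psi\|_{\dot H^{n/2-2}}+\|\Psi\|_{\dot H^{n/2-1}}\lesssim\epsilon,\qquad|\gamma-1|+|c-1|\lesssim\epsilon^2,\qquad\|\Psi\|_{H^{m_0}}\lesssim\|\Psi_0\|_{H^{m_0}} .
\]
\end{theorem}

\begin{remark}
The second norm in \eqref{small} is invariant under $\phi\mapsto\phi(\Lambda t,\Lambda x)$, the scaling of the Einstein-scalar field system. The first is invariant under $\phi\mapsto\Lambda\phi(\Lambda t,\Lambda x)$, the scaling of the flat Maxwell--Higgs system with quartic potential. If $q=0$ and $V=0$, the first norm can be made small by rescaling. Global existence and completeness then need only the smallness of $\|\Psi_0\|_{\dot H^{n/2-1}}$.
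\end{remark}

\begin{remark}
Let $f\ne0$ be a real radial bump function and $\epsilon_1$ a small constant. The data $\phi_0=\epsilon_1L^{-1}f(x/L)$, $\Pi_0=i\epsilon_1L^{-2}f(x/L)$ satisfy \eqref{small} for all $L\ge1$. They have $Q\approx q\epsilon_1^2L^{D-4}$ and $M\approx\epsilon_1^2L^{D-5}$.
\end{remark}

\subsection{Linear estimate}
\begin{lemma}\label{linear}
There is $\eta_0(n)>0$ such that the following holds on any interval $I=[t_0,t_1]$, with a constant independent of $I$. Let $c$ and $A$ be real, radial and smooth, with bounded derivatives, and suppose
\[
|c-1|\le\tfrac12,\qquad\int_0^\infty\sup_t|c_r|\,\dd r\le\eta_0 .
\]
Let $(\psi,\pi)\in C^1(I;\HH^\infty)$ solve
\[
(\partial_t+iA)\psi=c\pi+F,\qquad(\partial_t+iA)\pi=\dv(c\nabla\psi)+G .
\]
Then
\[
\|(\nabla\psi,\pi)\|_X\lesssim\|(\nabla\psi,\pi)(t_0)\|_{L^2}+\|\nabla F\|_Y+\|G\|_Y+\|\psi\nabla A\|_Y .
\]
\end{lemma}
\begin{proof}
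Let $\mathsf x$ be the left side, which is finite by \eqref{strauss}. Let $\mathsf y$ be the sum of the three $Y$ norms. Integration from infinity, with $d>1$, gives
\[
r^{-1}\tn\psi\lesssim\mathsf x\,r^{-d},\qquad\|F/r\|_Y\lesssim\|\nabla F\|_Y .
\]
Put $e=|\psi_r|^2+|\pi|^2$, $p=\re(\bar\pi\psi_r)$ and
\[
\mathcal E=|c_r|\Big(e+\frac{|\psi|^2}{r^2}\Big)+\Big(e^{1/2}+\frac{|\psi|}r\Big)\Big(|F_r|+\frac{|F|}r+|G|+|\psi A_r|\Big).
\]
Then $\iint\mathcal E\lesssim\eta_0\mathsf x^2+\mathsf x\mathsf y$. Since $A$ is real, the equations give
\begin{align}
\partial_te&=2r^{-2d}\partial_r(r^{2d}cp)+O(\mathcal E),\label{id1}\\
\partial_tp&=\tfrac12\partial_r(ce)+\tfrac{2d}r\,c|\psi_r|^2+O(\mathcal E),\label{id2}\\
\partial_t\re(\bar\psi\pi)&=c|\pi|^2+\re\big(\bar\psi\dv(c\nabla\psi)\big)+O(r\mathcal E).\label{id3}
\end{align}
Write $B=\int e(t_0)\,\dd x+\eta_0\mathsf x^2+\mathsf x\mathsf y$. By \eqref{id1}, $\sup_t\int e\,\dd x\lesssim B$.

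For $L>0$ set $b=r/(r+L)$ and $\ell=d/(r+L)$. Multiply \eqref{id2} by $b$ and \eqref{id3} by $\ell$, and integrate by parts. The terms $\pm c\ell(|\psi_r|^2-|\pi|^2)$ cancel, leaving
\[
\frac{\dd}{\dd t}\int\big(bp+\ell\re(\bar\psi\pi)\big)\dd x=\int\Big(-\frac c2b'e+\frac c2|\psi|^2\Delta\ell+O(\mathcal E)\Big)\dd x .
\]
Here $\Delta\ell\le0$, and $b'\ge1/(9L)$ for $r\le2L$. The integral on the left is $O(\int e\,\dd x)$ by Hardy's inequality. Therefore
\[
L^{-1}\int_I\int_{r\le2L}e\,\dd x\,\dd t\lesssim B .
\]
Finally, multiply \eqref{id2} by $r^{2d}\chi(r/L)$ and integrate over $I\times[L,2L]$. The boundary term at $r=L$ and the previous two bounds give $L^{2d}\int_Ie(t,L)\,\dd t\lesssim B$. Thus $\mathsf x^2\lesssim B$, which proves the lemma for small $\eta_0$.
\end{proof}

\subsection{Nonlinear estimates}
Consider a solution on $I=[0,T]$, $T<T_*$, and assume that for some $\eta\le1$
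\begin{equation}\label{boot}
N(T)^2:=\sum_\lambda\lambda^{n-2}a_\lambda^2+\sup_{t\in I}\|\Psi(t)\|^2_{\dot H^{n/2-2}}\le\eta^2 .
\end{equation}
Define
\[
\beta(r)=\eta\min(r,r^{-1})^{1/4}+\sum_\lambda\lambda^{n/2-1}a_\lambda\min\big(\lambda r,(\lambda r)^{-1}\big)^{1/4}.
\]
Then $r^{-1/4}\beta$ is nonincreasing and $r^{1/4}\beta$ is nondecreasing. By Young's inequality,
\begin{equation}\label{beta}
\sup\beta^2+\int_0^\infty\beta^2\,\frac{\dd r}r\lesssim\eta^2 .
\end{equation}

\begin{lemma}\label{coeflem}
Assume \eqref{boot} and write $\rho=\rho_\lambda$. Then
\begin{gather}
|\gamma-1|+|c-1|\lesssim\eta^2,\qquad|\nabla c|\lesssim\beta(r)^2/r,\qquad|E|+|\nabla A|\lesssim\eta^2/r^2,\label{c1}\\
\|U(t)\|_{L^1}\lesssim\eta^2\|\Psi(t)\|_{L^2}^2,\label{c2}\\
|P_{\le\lambda}\Psi|\lesssim\beta(\rho)/\rho,\qquad|P_{\le\lambda}\Psi|+\lambda|P_{\le\lambda}\phi|\lesssim\eta\lambda/\rho,\label{c3}\\
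\lambda\tn{c_\lambda}\lesssim\beta(\rho)\rho^{-d}\tilde a_\lambda,\qquad\lambda^2\tn{A_\lambda}\lesssim\eta\rho^{-d-1}\tilde a_\lambda,\qquad\|P_\lambda(\gamma V')\|_Y\lesssim\eta^2\tilde a_\lambda .\label{c4}
\end{gather}
\end{lemma}

The pair $(\phi_\lambda,\Pi_\lambda)$ solves the linear system of Lemma \ref{linear} with
\begin{equation}\label{sources}
\begin{aligned}
F^\lambda&=[P_\lambda,c]\Pi-i[P_\lambda,A]\phi,\\
G^\lambda&=\dv\big([P_\lambda,c]\nabla\phi\big)-i[P_\lambda,A]\Pi-P_\lambda(\gamma V'(\phi)).
\end{aligned}
\end{equation}

\begin{lemma}\label{sourcelem}
Under \eqref{boot}, $\ \|\nabla F^\lambda\|_Y+\|G^\lambda\|_Y+\|\phi_\lambda\nabla A\|_Y\lesssim\eta^2\tilde a_\lambda$.
\end{lemma}

These two lemmas are proved in Appendices \ref{app2} and \ref{app3}.

\subsection{Proof of Theorem \ref{global}}
The map $(t,\phi,\Pi)\mapsto(-t,\bar\phi,-\bar\Pi)$ preserves the system, so it suffices to consider $t\ge0$. By \eqref{bern},
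\[
a_\lambda\lesssim(1+\lambda T)^{1/2}\sup_I\|\Psi_\lambda\|_{L^2}.
\]
Hence $\sum\lambda^{2s}a_\lambda^2$ is finite and continuous in $T<T_*$ for each $s>0$. In particular $N$ is continuous, and $N(0)\lesssim\epsilon$.

Assume \eqref{boot} with $\eta$ small. By \eqref{beta} and \eqref{c1}, Lemma \ref{linear} applies. Together with Lemma \ref{sourcelem} it yields
\begin{equation}\label{main}
a_\lambda\lesssim\|\Psi_\lambda(0)\|_{L^2}+\eta^2\sum_\nu\min(1,\nu/\lambda)^ka_\nu .
\end{equation}
For $0<s<k$ the kernel $(\lambda/\nu)^s\min(1,\nu/\lambda)^k$ decays geometrically away from the diagonal, so it is bounded on $\ell^2$. For small $\eta$ we can therefore absorb the last term and obtain
\begin{equation}\label{Hs}
\Big(\sum_\lambda\lambda^{2s}a_\lambda^2\Big)^{1/2}\lesssim\|\Psi_0\|_{\dot H^s}
\end{equation}
for $s=\frac14$, $s=\frac n2-1$, $s=m_0$, and also for $s=\frac n2-2$ if $n\ge5$.

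At the level $s=0$ we use the mass. Since $c>0$, it is conserved. By \eqref{mass}, \eqref{c1} and \eqref{c2}, $M\approx\|\Psi(t)\|^2_{L^2}$. Hence
\begin{equation}\label{L2}
\|\Psi(t)\|_{L^2}\lesssim\|\Psi_0\|_{L^2}.
\end{equation}
This is the missing bound in $\dot H^{n/2-2}$ when $n=4$.

We have shown that $N(T)\le\eta$ implies $N(T)\le C\epsilon$. Fix $\eta$, and choose $\epsilon_0$ so small that $N(0)\le\eta/2$ and $C\epsilon_0\le\eta/2$. By continuity, $N(T)\le C\epsilon$ for all $T<T_*$.

Now \eqref{Hs} and \eqref{L2} bound $\|\Psi\|_{H^{m_0}}$. The first equation in \eqref{evol} gives $\|\phi(t)\|_{L^2}\le\|\phi_0\|_{L^2}+Ct\|\Psi_0\|_{L^2}$. By Theorem \ref{local}, $T_*=\infty$. The bound on $\gamma$ and $c$ is \eqref{c1} with $\eta=C\epsilon$. \qed

\section{Completeness properties of the spacetime}\label{S5}
\begin{theorem}\label{complete}
The solutions of Theorem \ref{global} have the following properties.
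\begin{enumerate}
\item The spacetime is globally hyperbolic, and every causal geodesic is complete to the future and to the past.
\item $\sup_x\big(|\phi|+|\Psi|+|E|+|\gamma-1|+|c-1|\big)\to0$ as $t\to\pm\infty$.
\item If $D\ge6$ or $q=0$, there are free waves $\phi_\pm$ such that $\Psi-(\nabla\phi_\pm,\partial_t\phi_\pm)\to0$ in $\dot H^{n/2-1}$ as $t\to\pm\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
In this proof $I=[0,\infty)$, and constants may depend on the data. The estimates of Section \ref{S4} hold on $I$ by monotone convergence. The $H^{m_0}$ bound, \eqref{strauss}, \eqref{dc} and \eqref{c1} give
\begin{equation}\label{pt}
\begin{gathered}
|\Psi|\lesssim(1+r)^{-3/2},\qquad|\phi|\lesssim(1+r)^{-1},\\
|E|+|\nabla A|\lesssim(1+r)^{-2},\qquad|\nabla\Psi|+|\nabla c|\lesssim1 .
\end{gathered}
\end{equation}
The bound for $\phi$ uses $|\phi|\lesssim r^{1-n/2}\|\nabla\phi\|_{L^2}$. By \eqref{Hs}, $a_\lambda\lesssim\min(\lambda^{-1/4},\lambda^{-m_0})$. Since $m_0>d+1$, summing \eqref{trace} and then integrating in $r$ gives
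\begin{equation}\label{l2t}
\tn\Psi+\tn{\nabla\Psi}\lesssim(1+r)^{-5/4},\qquad\tn\phi\lesssim(1+r)^{-1/4}.
\end{equation}

\emph{Proof of 1.} By \eqref{evol} and \eqref{pt},
\[
\big|\partial_t|\Psi|^2\big|\lesssim|\Psi|\big(|\Psi|+|\nabla\Psi|+(1+r)^{-2}|\phi|\big).
\]
We have $\sup_r|\partial_t\log\gamma|\le\int r\,\big|\partial_t|\Psi|^2\big|\,\dd r$. By \eqref{mixed} below,
\[
\sup_r|\partial_t\mu|\lesssim\sup_rr|\Psi|^2\lesssim\int\big(|\Psi|^2+r|\Psi||\nabla\Psi|\big)\dd r .
\]
Therefore $\Lambda(t)=\sup_r(|\partial_t\gamma|+|\partial_tc|)$ satisfies, by \eqref{l2t},
\[
\int_0^\infty\Lambda\,\dd t\lesssim\int_0^\infty(1+r)^{-3/2}\dd r<\infty .
\]
Causal curves have bounded coordinate speed, so the slices $t=\mathrm{const}$ are Cauchy surfaces. Along a future-directed causal geodesic with affine parameter $s$,
\[
\frac{\dd}{\dd s}(\gamma c\,\dot t)=-\frac12\,\partial_tg_{\alpha\beta}\,\dot x^\alpha\dot x^\beta=O(\Lambda\dot t^2).
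\]
Thus $|\dd\log(\gamma c\,\dot t)/\dd t|\lesssim\Lambda$, and $\dot t$ is bounded above and below. The geodesic therefore reaches every value of $t$, and $s\to\infty$ as $t\to\infty$.

\emph{Proof of 2.} For each $r$, both $|\Psi|^2$ and $\partial_t|\Psi|^2$ are integrable in $t$, so $\Psi(t,r)\to0$. The convergence is uniform by \eqref{pt}. The claims for $\phi=-\int_r^\infty\phi_r$, $E$, $\gamma$ and $c$ then follow from \eqref{coef} by dominated convergence, since $|\Psi|^2+|U|\lesssim(1+r)^{-3}$.

\emph{Proof of 3.} By \eqref{coef}, \eqref{c2} and \eqref{L2}, $|c-1|\lesssim(1+r)^{-2}$. Hardy's inequality gives
\[
|E|\lesssim r^{1-n}\|\phi\|_{L^2(|x|<r)}\|\Pi\|_{L^2}\lesssim r^{2-n}.
\]
Hence $|A|\lesssim(1+r)^{-2}$ if $n\ge5$, while $A=0$ if $q=0$. In either case
\[
\int_0^\infty\sup_t\big(|c-1|+|\nabla c|+|A|+|\nabla A|\big)\dd r<\infty .
\]
By \eqref{trace} and Lemma \ref{sourcelem}, each $(\phi_\lambda,\Pi_\lambda)$ thus solves the flat system ($c=1$, $A=0$) with sources $F,G$ such that $\nabla F,G\in Y$. Their $Y$ norms on $[t_0,\infty)$ tend to zero as $t_0\to\infty$. Apply Lemma \ref{linear} to the difference between $(\phi_\lambda,\Pi_\lambda)$ and the free wave with the same data at $t_0$. It shows that $\Psi_\lambda$, pulled back by the free flow, is Cauchy in $L^2$. Since $\sum\lambda^{n-2}a_\lambda^2<\infty$, we can sum over $\lambda$.
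\end{proof}

\section{Sharpness of the smallness condition}\label{S6}
Fix $1<\alpha<d$ and a real $f\in C_c^\infty((0,1))$ with $\int f'^2=1$. Put
\[
\phi^\delta(r)=\delta^\alpha f\big((r-1)/\delta\big).
\]

\begin{theorem}\label{sharp}
Let $D\ge5$ and let $V$ be as in \eqref{pot}. For small $\delta>0$, the future development of each of the following data sets contains a closed trapped sphere:
\begin{enumerate}
\item the Cauchy data $(\phi_0,\Pi_0)=(\phi^\delta,\partial_r\phi^\delta)$;
\item the characteristic data $\phi=\phi^\delta$ on a future light cone with vertex at the centre.
\end{enumerate}
Consequently, for every $s<n/2$ there are smooth data supported in $1\le r\le2$, arbitrarily small in $H^s\times H^{s-1}$, whose maximal development is future null geodesically incomplete.
\end{theorem}

\begin{proof}
The scalar field is real and the Maxwell field vanishes. Write $g=-\Omega^2\dd u\,\dd v+r^2\dd\omega^2$ and $\kappa=-\Omega^2/(4r_u)$, so that $r_v=\kappa(1-\mu)$. The equations $R_{\alpha\beta}=(n-1)\partial_\alpha\phi\,\partial_\beta\phi+2Vg_{\alpha\beta}$ and $\Box_g\phi=V'$ give
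\begin{align}
\partial_v\log(-r_u)&=\kappa r^{-1}\big[(n-2)\mu-2r^2V\big],\label{v1}\\
\partial_v(r^d\phi_u)&=-d\,r^{d-1}r_u\phi_v+r^d\kappa r_uV',\label{v2}\\
\partial_u\log\kappa&=r\phi_u^2/r_u,\label{u1}\\
\partial_u(r^{n-2}\mu)&=r^{n-1}\big[(1-\mu)\phi_u^2/r_u+2r_uV\big],\label{u2}\\
\partial_u(r^d\phi_v)&=-d\,r^{d-1}r_v\phi_u+r^d\kappa r_uV'.\label{u3}
\end{align}

\emph{The data.} Let $\sigma=1$ in the first case and $\sigma=0$ in the second. Choose $u,v$ so that the initial hypersurface is $\Gamma=\{u=-1-\sigma v\}$, and $r=v-u$ on $\Gamma$ and on $\{v=0\}$. The region $v\le0$ is Minkowskian. On $\{v=0\}$ we have $\phi=\phi_u=0$ and $r_u=-1$. On $\Gamma$ we have $r_v=1$ and $\phi_v=(1+\sigma)\partial_r\phi^\delta$. If $\sigma=1$, then also $r_u=-1$ and $\phi_u=0$ on $\Gamma$. The constraint on $\Gamma$ is
\[
\partial_r(r^{n-2}\mu)=r^{n-1}\big[(1+\sigma)(1-\mu)(\partial_r\phi^\delta)^2+2V\big].
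\]
So, as $\delta\to0$, we have on $\Gamma$
\begin{equation}\label{datamass}
|r^{n-2}\mu|\le(2+o(1))\delta^{2\alpha-1},\qquad r^{n-2}\mu\big|_{v=\delta}\ge(1-o(1))\delta^{2\alpha-1},\qquad\kappa=1+o(1).
\end{equation}

\emph{The region.} Define $r_*$ by $r_*^{n-2}=\delta^{2\alpha-1}/4$. Then $r_*\to0$, and $\tau:=\delta/r_*\to0$ because $\alpha<d$. In
\[
\mathcal R=\{0\le v\le\delta,\ -1-\sigma v\le u\le-r_*\}
\]
we have $\delta^{2\alpha}|u|^{-2d}\le4\delta/|u|\le4\tau$. On a past subset of $\mathcal R$ where the solution exists, assume
\begin{equation}\label{boot2}
-r_u,\ \kappa,\ \frac r{|u|}\in[\tfrac12,2],\qquad|\mu|\le20,\qquad|\phi_v|\le4\sup|f'|\,\delta^{\alpha-1}|u|^{-d}.
\end{equation}
Constants may now depend on $f$ and $\alpha$.

\emph{Integration in $v$.} We get $r=|u|+O(\delta)$ and $|\phi|\lesssim\delta^\alpha|u|^{-d}\lesssim\tau^{1/2}$. In particular $|V|\lesssim\phi^2$ and $|V'|\lesssim|\phi|$. Then \eqref{v1} and \eqref{v2} give
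\[
r_u=-1+O(\tau),\qquad|\phi_u|\lesssim\delta^\alpha|u|^{-d-1}.
\]

\emph{Integration in $u$.} The right sides of \eqref{u1}, \eqref{u2} and \eqref{u3} are now bounded by constant multiples of $\delta|u|^{-2}$, $\delta^{2\alpha}|u|^{-2}$ and $\delta^\alpha|u|^{-2}$. So $\log\kappa$, $r^{n-2}\mu$ and $r^d\phi_v$ differ from their values on $\Gamma$ by $O(\tau)$, $O(\tau\delta^{2\alpha-1})$ and $O(\tau\delta^{\alpha-1})$, respectively. With \eqref{datamass}, this strictly improves \eqref{boot2} for small $\delta$.

In these coordinates $(r,\log\Omega,\phi)$ solves a semilinear wave system in $1+1$ dimensions. Its right side is bounded when $r^{\pm1}$, $\Omega^{\pm1}$, $\phi$ and the first derivatives of $r$ and $\phi$ are bounded. The solution therefore exists on all of $\mathcal R$ and satisfies these estimates. At $(u,v)=(-r_*,\delta)$ we obtain $\mu\ge4-o(1)>1$. Hence $r_v<0$ and $r_u<0$, and this sphere is trapped.

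For $s\ge1$ the Cauchy data have norm $O(\delta^{\alpha+1/2-s})$ in $H^s\times H^{s-1}$. If $s<n/2=d+\frac12$, this tends to zero when $\alpha$ is close to $d$. The null energy condition holds and the Cauchy surface is noncompact, so Penrose's theorem \cite{Pe} gives future null incompleteness.
\end{proof}

\begin{remark}
If $D\ge7$, we may take $2<\alpha<d$. The norm of the characteristic data used in \cite{WAG}, namely
\[
\sup_r\big\{(1+r)^{k'-1}|h|+(1+r)^{k'}|\partial_rh|\big\},\qquad h=r\partial_r\phi+\tfrac{D-2}2\phi,
\]
is then $O(\delta^{\alpha-2})$ for every $k'$. In a solution of the kind asserted there, the centre has infinite proper time and every future light cone issuing from it expands to $r=\infty$. Here the cone $u=-r_*$ leaves the centre after a proper time less than $2$ and begins to contract. So that small data statement cannot hold for the EMH equations when $D\ge7$.
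\end{remark}

\section{Appendix}
\subsection{The Einstein equations}\label{app1}
In the orthonormal frame of \eqref{metric}, the Einstein and energy-momentum tensors satisfy
\begin{align*}
G_{00}&=\tfrac{n-1}2r^{1-n}\partial_r(r^{n-2}\mu),&G_{00}+G_{11}&=\tfrac{n-1}r(1-\mu)\partial_r\log\gamma,\\
T_{00}&=\tfrac12\big((1-\mu)|\Psi|^2+U\big),&T_{00}+T_{11}&=(1-\mu)|\Psi|^2 .
\end{align*}
The two corresponding components of $G=(n-1)T$ are therefore equivalent to
\[
\partial_r\log\gamma=r|\Psi|^2,\qquad\partial_r(r^{n-2}\gamma\mu)=r^{n-1}\gamma(|\Psi|^2+U).
\]
The mixed component is
\begin{equation}\label{mixed}
\partial_t(r^{n-2}\mu)=2r^{n-1}(1-\mu)\,c\re(\bar\Pi\phi_r).
\end{equation}
The Maxwell equations are $\dv E=J$ and $\partial_tE=qc\im(\bar\phi\nabla\phi)$, and the scalar field equation is \eqref{evol}. Regularity at the centre and normalization at infinity give \eqref{coef}.

Conversely, take a smooth solution of \eqref{coef}--\eqref{evol} with $c>0$. The metric is smooth at the centre because $\mu/r^2$ is smooth. By \eqref{evol}, $\partial_tJ=\dv(qc\im(\bar\phi\nabla\phi))$. A smooth radial vector field with zero divergence vanishes, so the second Maxwell equation holds.

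Consequently $H=G-(n-1)T$ is divergence free, and $H_{tt}=H_{rr}=0$. The $t$ component of its divergence gives $\partial_r(\gamma r^{n-1}H^r{}_t)=0$, so $H^r{}_t=0$. The $r$ component then forces the angular part of $H$ to vanish. Finally, by \eqref{strauss} the right side of \eqref{mixed} tends to zero as $r\to\infty$, locally uniformly in $t$. Hence $M$ is constant.

\subsection{Estimates for the coefficients}\label{app2}
We prove Lemma \ref{coeflem}. Fix $\nu$ and $\theta\in[0,1]$. In Steps 1--3, $(\phi,\Pi)$ stands for the truncated pair
\[
(P_{\le\nu/2}+\theta P_\nu)(\phi,\Pi),
\]
and all coefficients are computed from it by \eqref{coef}. A dot denotes $\partial_\theta$, and we write $\rho=\rho_\nu$ and $\beta=\beta(\rho)$. We use two classes, with $0\le j\le k$ and constants independent of $\nu,\theta$:
\begin{align*}
f=\mathcal O(w)&\quad\text{means}\quad\sup_t|\nabla^jf|\lesssim\nu^jw(\rho),\\
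f=\mathcal L(w)&\quad\text{means}\quad\tn{\nabla^jf}\lesssim\nu^jw(\rho)\,a_\nu .
\end{align*}
Then $\mathcal O(w)\mathcal O(w')=\mathcal O(ww')$ and $\mathcal O(w)\mathcal L(w')=\mathcal L(ww')$. Also $x=\mathcal O(\rho)$, since $\nu\rho\ge1$. For admissible $w$ the operator $\M$ preserves both classes, because $w(\tau r+\nu^{-1})\le\tau^{-\alpha}w(\rho)$ with $\alpha<n$. Every weight to which we apply $\M$ or \eqref{conv} is admissible, with $\alpha\le d+\frac54$.

\medskip\noindent\textbf{Step 1: the scalar field.}
For $\lambda\le\nu$ we have $\lambda\rho_\lambda\ge\max(1,\lambda\rho)$. Use \eqref{bern} with $d\ge\frac32$, and the two bounds
\[
\|\Psi_\lambda\|_{L^2}\le a_\lambda,\qquad\|\Psi_\lambda\|_{L^2}\lesssim\eta\lambda^{1-n/2}\min(1,\lambda).
\]
They give
\begin{align*}
|\nabla^j\Psi|&\lesssim\nu^j\rho^{-1}\sum_{\lambda\le\nu}\lambda^{n/2-1}a_\lambda\min\big(\lambda\rho,(\lambda\rho)^{-1/2}\big),\\
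\nu^{-1}|\nabla^j\Psi|+|\nabla^j\phi|&\lesssim\eta\nu^j\sum_{\lambda\le\nu}\min(1,\lambda)\max(1,\lambda\rho)^{-3/2}.
\end{align*}
With $\zeta=\log(1+\rho^{-1})\le\rho^{-1}$, and using \eqref{trace} for the dotted quantities, we obtain
\begin{equation}\label{s1}
\begin{gathered}
\Psi=\mathcal O(\beta/\rho),\qquad\Psi=\mathcal O(\eta\nu/\rho),\qquad\phi=\mathcal O(\eta\zeta),\\
\dot\Psi=\mathcal L(\rho^{-d}),\qquad\dot\phi=\mathcal L(\nu^{-1}\rho^{-d}).
\end{gathered}
\end{equation}
This contains \eqref{c3}.

By \eqref{pot} and the chain rule, the $i$th derivative of $V$ evaluated at $\phi$ is $\mathcal O((\eta\zeta)^{4-i}(1+\zeta)^{p})$ for $i\le2$ and some $p=p(n,V)$. Since $\beta\ge\eta\min(\rho,\rho^{-1})^{1/4}$,
\begin{equation}\label{sV}
V=\mathcal O(\beta^2\rho^{-2}),\qquad V'=\mathcal O(\beta\rho^{-2}),\qquad V''=\mathcal O(\eta^2\rho^{-2}).
\end{equation}

\medskip\noindent\textbf{Step 2: the electric field and the densities.}
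From \eqref{s1},
\[
J=\mathcal O(\eta\beta\rho^{-2}),\qquad\dot J=\mathcal L(\eta\rho^{-d-1}).
\]
For the term of $\dot J$ that contains $\dot\phi$, we use $\Pi=\mathcal O(\eta\nu/\rho)$. Hence
\[
E=\mathcal O(\eta\beta/\rho),\qquad\dot E=\mathcal L(\eta\rho^{-d}).
\]
Together with \eqref{sV} and $\nu^{-1}\le\rho$, this gives
\[
|\Psi|^2,\ U=\mathcal O(\beta^2\rho^{-2}),\qquad\partial_\theta|\Psi|^2,\ \dot U=\mathcal L(\beta\rho^{-d-1}).
\]

\medskip\noindent\textbf{Step 3: the metric.}
By \eqref{beta}, $|\log\gamma|\lesssim\eta^2$. Since $\nabla\log\gamma=x|\Psi|^2=\mathcal O(\beta^2/\rho)$, we get $\gamma=\mathcal O(1)$. Next, because $d-\frac14>1$,
\[
\tn{\partial_\theta\log\gamma}\lesssim a_\nu\int_\rho^\infty\beta(s)s^{-d}\dd s\lesssim a_\nu\beta\rho^{1-d}.
\]
The gradient of $\partial_\theta\log\gamma$ is $\mathcal L(\beta\rho^{-d})$. Therefore $\dot\gamma=\mathcal L(\beta\rho^{1-d})$. Inserting these bounds in \eqref{coef} and \eqref{dc}, we find
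\begin{gather}
\gamma-c=\mathcal O(\beta^2),\qquad\nabla c=\mathcal O(\beta^2/\rho),\label{s3a}\\
\nabla\dot c=\mathcal L(\beta\rho^{-d}),\qquad\Delta\dot A=\mathcal L(\eta\rho^{-d-1}),\label{s3b}\\
\partial_\theta(\gamma V')=\mathcal L\big(\beta^2\rho^{-d-1}+\eta^2\nu^{-1}\rho^{-d-2}\big).\label{s3c}
\end{gather}
By \eqref{beta}, the last bound implies
\begin{equation}\label{s3d}
\|\nabla^j\partial_\theta(\gamma V')\|_Y\lesssim\eta^2\nu^ja_\nu\qquad(j\le k).
\end{equation}

\medskip\noindent\textbf{Step 4: removing the truncation.}
The truncated pair tends in $C(I;\HH^{m_0})$ to the solution as $\nu\to\infty$, and to zero as $\nu\to0$. By Lemma \ref{maps} the coefficients converge too. So \eqref{s3a} and the bound on $\log\gamma$ give the first two estimates in \eqref{c1}.

In the same way $|\phi|\lesssim\eta\log(1+r^{-1})\le\eta/r$. The embedding $\dot H^{n/2-2}\subset L^{n/2}$ gives $\|\Pi\|_{L^2(|x|<r)}\lesssim\eta r^{n/2-2}$. Hence
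\[
|E|\lesssim r^{1-n}\|\phi\|_{L^2(|x|<r)}\|\Pi\|_{L^2(|x|<r)}\lesssim\eta^2r^{-2},
\]
which completes \eqref{c1}. We also have $|V|\lesssim\eta^2|\phi|^2/r^2$ and, by \eqref{avg}, $\|E\|_{L^2}\lesssim\|xJ\|_{L^2}\lesssim\eta\|\Pi\|_{L^2}$. Hardy's inequality now gives \eqref{c2}.

Finally, let $H$ be one of $\nabla c$, $\Delta A$, $\gamma V'$. The sum
\[
H=\sum_\nu H^\nu,\qquad H^\nu=\int_0^1\dot H\,\dd\theta,
\]
telescopes. Each of $\lambda c_\lambda$, $\lambda^2A_\lambda$, $P_\lambda(\gamma V')$ has the form $K_\lambda*H$, where $K$ is a Schwartz function and $\hat K$ is supported in an annulus. For $\nu\ge\lambda$ we estimate $K_\lambda*H^\nu$ directly. For $\nu<\lambda$ we write it as $\lambda^{-k}K'_\lambda*\nabla^kH^\nu$, with $K'$ Schwartz, and gain $(\nu/\lambda)^k$. Since $w(\rho_\nu)\le w(r)$, the bounds \eqref{s3b}, \eqref{s3d} and \eqref{conv} give \eqref{c4}. \qed

\subsection{Estimates for the sources}\label{app3}
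We prove Lemma \ref{sourcelem}. Write $\rho=\rho_\lambda$. For any coefficient $b$,
\[
\partial_j([P_\lambda,b]f)=[\partial_jP_\lambda,b]f-f_\lambda\partial_jb .
\]
By \eqref{c1}, \eqref{trace} and $d>1$,
\[
\big\||\nabla c||\Psi_\lambda|\big\|_Y+\|\phi_\lambda\nabla A\|_Y\lesssim a_\lambda\int_0^\infty\Big(\frac{\beta(r)^2}r+\frac{\eta^2r^{d-2}}{\lambda\rho^d}\Big)\dd r\lesssim\eta^2a_\lambda .
\]
The potential term in \eqref{sources} is covered by \eqref{c4}. It remains to prove
\begin{equation}\label{comm}
\lambda\|[Q_\lambda,c]\Psi\|_Y+\|[Q_\lambda,A]\Pi\|_Y+\lambda\|[Q_\lambda,A]\phi\|_Y\lesssim\eta^2\tilde a_\lambda,
\end{equation}
where $Q_\lambda$ is $P_\lambda$ or $\lambda^{-1}\partial_jP_\lambda$. Let $K_\lambda$ be its kernel. Split each field as $f=f_{\rm lo}+f_{\rm hi}$, with $f_{\rm lo}=P_{\le\lambda/8}f$.

\begin{enumerate}
\item \textbf{Low frequencies.} Fourier supports give
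\[
[Q_\lambda,b]f_{\rm lo}=Q_\lambda(b'f_{\rm lo}),\qquad b'=\sum_{\lambda/4\le\nu\le4\lambda}b_\nu .
\]
The operator $Q_\lambda$ is bounded on $Y$. By \eqref{c3} and \eqref{c4}, the contribution to \eqref{comm} is at most a constant times
\[
\tilde a_\lambda\int_0^\infty\Big(\frac{\beta(\rho)^2}{\rho}+\frac{\eta^2}{\lambda\rho^2}\Big)\dd r\lesssim\eta^2\tilde a_\lambda .
\]

\item \textbf{High frequencies.} By \eqref{trace}, $\tn{\Psi_{\rm hi}}+\lambda\tn{\phi_{\rm hi}}\lesssim\tilde a_\lambda r^{-d}$. We use
\[
[Q_\lambda,b]f(x)=\int K_\lambda(x-y)\big(b(y)-b(x)\big)f(y)\,\dd y .
\]
The function $\varpi=\beta^2/r$ is nonincreasing, so \eqref{c1} gives
\[
|c(x)-c(y)|\lesssim|x-y|\big(\varpi(|x|)+\varpi(|y|)\big),\qquad|A(x)-A(y)|\lesssim\frac{\eta^2|x-y|}{|x||y|}.
\]
Apply \eqref{conv} to the kernel $|z||K(z)|$. The first term of \eqref{comm} is then bounded by a constant times
\[
\tilde a_\lambda\int|x|^{-2d}\varpi(|x|)\,\dd x\lesssim\eta^2\tilde a_\lambda .
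\]
The other two are bounded by a constant times
\[
\eta^2\tilde a_\lambda\,\lambda^{-1}\int_0^\infty r^{d-1}\rho^{-d-1}\dd r\lesssim\eta^2\tilde a_\lambda .
\]
\end{enumerate}
This proves \eqref{comm} and the lemma. \qed

\begin{thebibliography}{99}
\bibitem{C86} D. Christodoulou, The problem of a self-gravitating scalar field, Comm. Math. Phys. 105 (1986), 337--361.
\bibitem{C93} D. Christodoulou, Bounded variation solutions of the spherically symmetric Einstein-scalar field equations, Comm. Pure Appl. Math. 46 (1993), 1131--1220.
\bibitem{LOY} J. Luk, S.-J. Oh and S. Yang, Solutions to the Einstein-scalar-field system in spherical symmetry with large bounded variation norms, Ann. PDE 4 (2018).
\bibitem{Chae} D. Chae, Global existence of solutions to the coupled Einstein and Maxwell--Higgs system in the spherical symmetry, Ann. Henri Poincar\'e 4 (2003), 35--62.
\bibitem{KL} C. Kauffman and H. Lindblad, Global stability of Minkowski space for the Einstein--Maxwell--Klein--Gordon system in generalized wave coordinates, arXiv:2109.03270.
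\bibitem{SW} D. Shen and J. Wan, Sharp decay and regularity thresholds for Minkowski stability in spherical symmetry, arXiv:2611.34283.
\bibitem{CCL} Y. Choquet-Bruhat, P. T. Chru\'sciel and J. Loizelet, Global solutions of the Einstein--Maxwell equations in higher dimensions, arXiv:gr-qc/0608108.
\bibitem{Gh} S. Ghanem, The global stability of the Minkowski space-time solution to the Einstein--Yang--Mills equations in higher dimensions, arXiv:2310.07954.
\bibitem{WAG} M. P. Wijayanto, F. T. Akbar and B. E. Gunara, Classical solutions of higher dimensional Einstein--Maxwell--Higgs system with nontrivial potential: global existence and completeness, arXiv:2407.18973.
\bibitem{WAG0} M. P. Wijayanto, F. T. Akbar and B. E. Gunara, Global existence and completeness of classical solutions in higher dimensional Einstein--Klein--Gordon system, arXiv:2304.09449.
\bibitem{Wang} C. Wang, Sharp local well-posedness for quasilinear wave equations with spherical symmetry, arXiv:2003.13592.
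\bibitem{St} J. Sterbenz, Angular regularity and Strichartz estimates for the wave equation, with an appendix by I. Rodnianski, Int. Math. Res. Not. (2005), 187--231.
\bibitem{MS} J. Metcalfe and C. D. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods, SIAM J. Math. Anal. 38 (2006), 188--209.
\bibitem{Tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, Int. Math. Res. Not. (2001), 299--328.
\bibitem{Me} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 1--20.
\bibitem{C91} D. Christodoulou, The formation of black holes and singularities in spherically symmetric gravitational collapse, Comm. Pure Appl. Math. 44 (1991), 339--373.
\bibitem{C09} D. Christodoulou, \emph{The Formation of Black Holes in General Relativity}, European Mathematical Society, 2009.
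\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem{Pe} R. Penrose, Gravitational collapse and space-time singularities, Phys. Rev. Lett. 14 (1965), 57--59.
\end{thebibliography}
\end{document}
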